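\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\Bub}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Pseudo-bubble bounds by hyperbolic contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dudko and Lim proved that the pseudo-bubbles of a quadratic Siegel polynomial of bounded type are quasidisks whose shape, size and angle are bounded independently of the rotation number. We give a shorter proof, in which the Schwarz lemma and the Koebe theorem replace the near-degenerate regime. The main observation is that the backward orbits which form a bubble pass close to the first bubble once every two renormalization levels, and are contracted there by a definite factor.
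\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\theta\in(0,1)$ be an irrational number of bounded type and let
\[
f(z)=e^{2\pi i\theta}z+z^2 .
\]
This polynomial has a Siegel disk $Z$ about $0$, bounded by a quasicircle through the critical point $c_0=-e^{2\pi i\theta}/2$; see \cite{D87}. The quasicircle constant is not uniform in $\theta$. Dudko and Lyubich \cite{DL22} enlarged $\overline Z$ to a \emph{pseudo-Siegel disk} $\hat Z$, which is a closed quasidisk with a universal constant. Dudko and Lim \cite{DLi} then obtained uniform bounds for the iterated preimages of $\hat Z$, and these bounds are used in the rigidity theorem of \cite{DLL}. We give a new proof of the theorem of Dudko and Lim.

\subsection{Bubbles and pseudo-bubbles}

Write $c_j=(f|_{\partial Z})^j(c_0)$ for $j\in\Z$, and let $p_n/q_n$ be the convergents of $\theta$. The domain $\Omega=\C\setminus\overline Z$ carries its hyperbolic metric.

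\begin{definition}
Let $B^0$ be the closure of $f^{-1}(Z)\setminus Z$, and let $\hat B^0$ be the closure of the component of $f^{-1}(\operatorname{int}\hat Z)$ that misses $Z$. For $\nu\ge0$, a component $B$ of $f^{-\nu}(B^0)$ is a \emph{bubble}, and the component $\hat B\supset B$ of $f^{-\nu}(\hat B^0)$ is its \emph{pseudo-bubble}. Their \emph{root} is the point of $B$ that $f^\nu$ sends to $c_0$. The bubble rooted at $c_{-k}$, $k\ge0$, is denoted by $B^k$ and is called \emph{primary}.
\end{definition}

\begin{thmx}[Dudko--Lim]\label{main}
There is a constant $K>1$, independent of $\theta$, with the following properties.
\begin{enumerate}
\item Every pseudo-bubble is a $K$-quasidisk.
\item \begin{enumerate}
\item If $1\le q_n\le k<q_{n+1}$, then
\[
K^{-1}|c_{-k}-c_{q_n-k}|\le\diam B^k\le\diam\hat B^k\le K|c_{-k}-c_{q_n-k}|.
\]
\item For $k\geq0$, the set $\hat B^k\setminus\{c_{-k}\}$ lies within hyperbolic distance $K$ of the geodesic of $\Omega$ that joins $c_{-k}$ to $\infty$.
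\end{enumerate}
\item If $B$ is not primary, then $\hat B$ has hyperbolic diameter at most $K$.
\end{enumerate}
\end{thmx}

\subsection{Outline of the proof}

We work in the upper half-plane that covers $\Omega$, with $c_0$ placed at $0$. There $\hat B^0$ stays a bounded distance from the segment $(0,i]$. So we must control the image of this segment under the inverse branch $h_k$ of $f^k$ that leads to $B^k$. Let $r_n$ be the distance from $0$ to its $n$th closest return. For $q_n\le k<q_{n+1}$, the Koebe theorem controls $h_k$ on $(0,ir_n]$. For the part of the segment above $ir_n$, the hyperbolic length $L_n$ of its image under $h_{q_n}$ will satisfy
\[
L_{n+2}\le\lambda L_n+O(1),\qquad\lambda<1 .
\]

The factor $\lambda$ is gained whenever a backward orbit passes close to $B^0$. Lemma~\ref{lem:key}, the heart of the paper, shows that this keeps happening. At time $q_n$ the orbit is near $0$. If it is not close to $B^0$, it is close to the real line, which is covered by intervals of two kinds. A point over an interval of the first kind is thrown next to $B^0$ by one more inverse closest return. A point over an interval of the second kind would have been on the wrong side of $B^0$ one closest return earlier, which is impossible. The size of the partial quotients plays no role.

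Section~\ref{sec:bounds} returns to the plane of $f$. We show that $c_0$ has a round neighborhood of the expected size with no critical values of $f^k$. Shape, scale and size then follow from one distortion estimate.

\subsection{Relation to earlier work}

The proof in \cite{DLi} attaches a curve family to each bubble and bounds its extremal width by means of a blocking lemma and an amplification theorem. It then uses collars and nests of tilings to treat pseudo-bubbles. None of these appears here, and we assume no result of \cite{DLi}. Our dynamical input is the two theorems of \cite{DL22} stated in Section~\ref{sec:input}. It was suggested in \cite{DLi} that hyperbolic contraction alone would not suffice. What we add to it is the exclusion of the second kind of interval, which comes from univalence.

Several ideas are borrowed. External coordinates were used in \cite{PM97,AL22,DLi}. The real bounds and the square root construction of \S\ref{ss:first} have counterparts in \cite[\S3]{DLi}. Contraction near the first bubble goes back to Petersen \cite{P96} and McMullen \cite{M98}. Following a backward orbit until it jumps away from the real line is the method of Lyubich and Yampolsky \cite{LY97,Y99}, and \cite{Y99} is the closest antecedent of Section~\ref{sec:length}. Estimates like Proposition~\ref{prop:space} belong to the theory of renormalization sectors (see \cite[\S2]{Lim}). We include a direct proof, in the spirit of the shift argument of \cite{DL22}.

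\section{Pseudo-Siegel bounds}\label{sec:input}

The words \emph{bounded} and \emph{definite}, and the symbols $\lesssim$ and $\asymp$, refer to universal constants. We write $D(a,r)$ for a round disk, and the endpoints of an interval may be listed in either order. We use freely the Koebe theorems \cite{Pom} and the quasisymmetry of quasiconformal maps of $\C$.

Complex conjugation exchanges $\theta$ and $1-\theta$, so we assume $\theta<1/2$. Put $q_{-1}=0$, $p_{-1}=1$, $q_0=1$, $p_0=0$, and
\[
\eps_n=q_n\theta-p_n=(-1)^nl_n,\qquad l_{n-1}=a_{n+1}l_n+l_{n+1},
\]
where the $a_n$ are the partial quotients. Recall that
\begin{equation}\label{eq:best}
\dist(j\theta,\Z)\ge l_n\quad\text{for }0<|j|<q_{n+1},\quad\text{with equality only if }|j|=q_n.
\end{equation}
Also, $q_{n+1}$ consecutive points of an orbit of the rotation leave gaps of length at most $2l_n$, and $q_n+q_{n+1}$ such points leave gaps of length at most $l_n$. The \emph{combinatorial length} on $\partial Z$ is the $f$-invariant length of total mass one.

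\begin{theorem}[{\cite[Theorem 1.1]{DL22}}]\label{thm:ext}
Let $I^-,I,I^+$ be consecutive arcs of $\partial Z$ of combinatorial length $l_n$. The curves in $\hat\C\setminus\overline Z$ that join $I$ to $\partial Z\setminus(I^-\cup I\cup I^+)$ form a family of bounded extremal width.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3 and \S11]{DL22}}]\label{thm:qd}
The pseudo-Siegel disk $\hat Z\supset\overline Z$ is a quasidisk with a universal constant.
\end{theorem}

We need little from the definition of $\hat Z$, which is recalled in \cite[\S2.1]{DLi}. Suppose first that $a_n=1$ for all large $n$. For finitely many levels $m\ge-1$, each component of $\partial Z\setminus\{c_{-j}:0\le j<q_{m+1}\}$ is given a subarc whose combinatorial distance from both ends exceeds $l_{m+1}$. One adds to $\overline Z$ the region between this subarc and the geodesic of $\Omega$ homotopic to it. For other $\theta$ of bounded type, $\hat Z$ is a limit of such disks, taken along rotation numbers for which the Siegel disks also converge.

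\begin{lemma}\label{lem:exposed}
The diameter of $\hat Z$ is bounded. The points $c_0$ and $c_{\pm q_n}$, $n\ge0$, lie on $\partial\hat Z$. In particular $c_1\in\partial\hat Z$.
\end{lemma}

\begin{proof}
Both claims pass to limits of uniform quasidisks, so we consider the first case. In the coordinate of \S\ref{ss:branches} the added regions are half-disks of radius at most $1/2$, which gives the first claim. Fix a level $m$. If $n>m$, then $c_{\pm q_n}$ is within combinatorial distance $l_{m+1}$ of $c_0$. If $n\le m$, then $c_{-q_n}$ is one of the removed points, and $c_{q_n}$ is at distance $l_{m+1}$ from the removed point $c_{q_n-q_{m+1}}$. So no subarc of level $m$ contains $c_0$ or $c_{\pm q_n}$.
\end{proof}

Nothing else about $\hat Z$ will be used.

\section{External coordinates}

\subsection{Inverse branches}\label{ss:branches}

Let $\psi:\hat\C\setminus\overline Z\to\hat\C\setminus\overline\D$ be the Riemann map with $\psi(\infty)=\infty$ and $\psi(c_0)=1$. Then
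\[
\Pi(z)=\psi^{-1}(e^{2\pi i\bar z})
\]
is a covering $\overline\UH\to\C\setminus Z$ with deck group $\Z$, and a local isometry $\UH\to\Omega$. There is an increasing homeomorphism $x:\R\to\R$ with
\[
x(0)=0,\qquad x(t+1)=x(t)+1,\qquad f(\Pi(x(t)))=\Pi(x(t+\theta)).
\]
Put $\Gamma(t)=x(t)+i[0,\infty)$. It projects to a geodesic from $\partial Z$ to $\infty$.

Since $\diam Z\asymp1$, the height $\im z$ is bounded exactly when $|\Pi(z)|$ is. Large disks about $0$ are backward invariant, so all pseudo-bubbles, and all backward orbits considered below, have bounded height. In that range the metric of $\Omega$ is comparable to $|dz|/\dist(z,Z)$. Hence $\log\min\{1,\dist(z,Z)\}$ is Lipschitz on $\Omega$, and $|z-c|$, for $c\in\overline Z$, changes by a bounded factor over a bounded hyperbolic distance.

A \emph{branch of order $k$} is a holomorphic map $h:\UH\to\UH$ with $f^k\circ\Pi\circ h=\Pi$. It is an isomorphism onto the universal cover of $f^{-k}(\Omega)$, so it is univalent. It extends continuously to $\R$. Its hyperbolic derivative satisfies $\|h'\|\le1$, and $\log\|h'\|$ is Lipschitz by the Koebe theorem.

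Let $J$ be an open interval containing no point $j\theta$ mod $1$ with $1\le j\le k$. Up to adding an integer, there is a unique branch of order $k$ with $h(x(t))=x(t-k\theta)$ for $t\in J$. We say that it is \emph{real on $J$}. By reflection it is univalent on $\C\setminus(\R\setminus x(J))$. Let $h_k$ be the branch that is real near $0$, with $h_k(0)=x(-k\theta)$, and put
\[
s_k(y)=\|h_k'(iy)\|,\qquad G_n=h_{q_n}+p_n .
\]
Since $h_{k+1}$ is $h_k$ followed by a branch of order one, $s_k(y)$ is non-increasing in $k$.

Let $\omega(z,E)$ be the harmonic measure in $\UH$ of an interval $E$. It is at least $1/2$ exactly on the half-disk with diameter $E$. We say that $z$ \emph{sees} $E$ if $\omega(z,E)\gtrsim1$. For a branch $h$, a real number $a$ and $\delta>0$, the maximum principle gives
\begin{align}
h(E)\subset\R\quad&\Longrightarrow\quad\omega(h(z),h(E))\ge\omega(z,E),\label{eq:lowner}\\
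\arg(h-a)\ge\delta\text{ on }E\quad&\Longrightarrow\quad\arg(h(z)-a)\ge\delta\,\omega(z,E).\label{eq:angle}
\end{align}
The second implication also holds with $\pi-\arg$ in place of $\arg$. A \emph{cone at $a$} is a sector $\{\delta\le\arg(z-a)\le\pi-\delta\}$ with $\delta\gtrsim1$.

\subsection{The first bubble}\label{ss:first}

Let $S=\{0<|w|\le2,\ |\arg w|\le\pi/4\}$.

\begin{lemma}\label{lem:sector}
Let $a\in\R$ and $c=\Pi(a)$. Let $\Phi:\C\to\C$ be quasiconformal with bounded dilatation, and suppose that
\[
\Phi(c)=0,\qquad\Phi(Z)\subset\{\re w<0\},\qquad|\Phi^{-1}(1)-c|\asymp1 .
\]
Then the lift of $\Phi^{-1}(S)$ attached at $a$ is at bounded hyperbolic Hausdorff distance from $a+(0,i]$. For some definite $\gamma>0$ and all $0<y\le y'\le1$,
\begin{equation}\label{eq:carrot}
\dist(\Pi(a+iy),Z)\asymp|\Pi(a+iy)-c|\lesssim(y/y')^\gamma\,|\Pi(a+iy')-c|.
\end{equation}
\end{lemma}

\begin{proof}
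Put $\zeta_j=\Phi^{-1}(2^{-j})$ for $j\ge0$. By quasisymmetry, $\dist(\zeta_j,Z)\asymp|\zeta_j-c|$, and $|\zeta_{j+j'}-c|/|\zeta_j-c|$ decays exponentially in $j'$ at a definite rate. The set $\Phi^{-1}(S\cap\{2^{-j}\le|w|\le2^{1-j}\})$ has bounded hyperbolic diameter in the simply connected domain $\Phi^{-1}\{\re w>0\}\subset\Omega$. So the lifts $\tilde\zeta_j$ form a uniform quasigeodesic converging to $a$. By the Morse lemma \cite[III.H.1.7]{BH}, it is at bounded Hausdorff distance from the geodesic ray from $\tilde\zeta_0$ to $a$. This ray therefore has bounded height. Also $\im\tilde\zeta_0\asymp1$, because $\Phi^{-1}[1,\infty)$ leaves $D(0,3)$ within a bounded hyperbolic distance of $\zeta_0$. Hence $\tilde\zeta_0$ is a bounded distance from $a+i$, which proves the first claim. The estimates for the $\zeta_j$ now give \eqref{eq:carrot}.
\end{proof}

By Theorem~\ref{thm:qd}, there is a uniformly quasiconformal $\phi:\C\to\C$ with $\phi(\hat Z)=\overline\D$. Since $f(z)=c_1+(z-c_0)^2$, the equation
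\[
\Phi^2=1-\frac{\phi\circ f}{\phi(c_1)}
\]
defines a uniformly quasiconformal homeomorphism $\Phi$. From now on $\Phi$ denotes this map. With the right choice of sign, it takes $\hat B^0$ onto the right lobe of the lemniscate $\{|w^2-1|\le1\}$ and takes $Z$ into the left lobe. The right lobe is convex and lies in $S\cup\{0\}$. Thus $\hat B^0$ is a uniform quasidisk, and
\begin{equation}\label{eq:B0}
\dist(z,Z)\asymp|z-c_0|\qquad\text{for }z\in\hat B^0 .
\end{equation}
Let $\Bub\subset\hat\Bub$ be the lifts of $B^0\subset\hat B^0$ attached at $0$. Note that $B^0=\iota(\overline Z)$, where $\iota(z)=2c_0-z$, so $B^0$ is connected and has definite diameter. Lemma~\ref{lem:sector} gives the following.

\begin{corollary}\label{cor:cone}
Both $\Bub\setminus\{0\}$ and $\hat\Bub\setminus\{0\}$ are at bounded Hausdorff distance from $(0,i]$. In particular they lie in a cone $\{\delta\le\arg z\le\pi-\delta\}$.
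\end{corollary}

We fix this $\delta$. The next lemma says what a branch does beyond the interval on which it is real.

\begin{lemma}\label{lem:beyond}
Let $t\equiv j\theta$ mod $1$, where $1\le j\le k$. Let $J$ and $E$ be open intervals on opposite sides of their common endpoint $t$, such that $E$ contains no point $j'\theta$ mod $1$ with $1\le j'\le j$. If $h$ has order $k$ and is real on $J$, then $h(x(E))$ lies in the lift of $B^{k-j}$ attached at $h(x(t))$.
\end{lemma}

\begin{proof}
Up to an integer, $h=h_{k-j}\circ g\circ\tilde h$. Here $\tilde h$ has order $j-1$, is real on $J\cup\{t\}\cup E$, and sends $x(t)$ to $v=x(\theta)$. The branch $g$ has order one and $g(v)=0$. It maps the unit interval adjacent to $v$ on the side of $J$ into $\R$. Since $f^{-1}(\Omega)$ is connected, $\Pi(g(z\pm1))=\iota(\Pi(g(z)))$. So $g$ maps the unit interval on the other side of $v$ into $\Bub$.
\end{proof}

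By \eqref{eq:best} and Lemma~\ref{lem:beyond}, for $m\ge0$,
\begin{equation}\label{eq:Gm}
\begin{gathered}
G_m(x(t))=x(t-\eps_m)\quad\text{for }t\in J_m:=(\eps_m,\eps_m+\eps_{m-1}),\\
G_m(x(E_m))\subset\Bub,\quad\text{where }E_m:=(\eps_m,\eps_m-\eps_{m-1}).
\end{gathered}
\end{equation}
For $m\ge1$ the first formula holds on the larger interval $(\eps_m,\eps_{m-1})$. By \eqref{eq:angle}, \emph{if $z$ sees $x(E_m)$, then $G_m(z)$ lies in a cone at $0$.}

\subsection{Real a priori bounds}

An \emph{interval of level $n$} is an interval $x([t,t+l_n])$. Let $\mu_n$ be the largest length of such an interval, and put $r_n=x(l_n)$, so that $r_{-1}=1$.

\begin{proposition}\label{prop:real}
Adjacent intervals of level $n$ have comparable lengths. Moreover $r_n\asymp r_{n-1}$, and $\mu_n\to0$ uniformly in $\theta$.
\end{proposition}

\begin{proof}
The length $|x(I)|$ is the harmonic measure at $\infty$ of the arc $\Pi(x(I))$. In $\hat\C\setminus f^{-1}(\overline Z)$, each of the two preimages of this arc has half that measure. Enlarging the domain gives $|x(I-\theta)|\ge|x(I)|/2$.

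Let $|I|=l_n$. If $l_n\ge1/8$, then $q_{n+1}\le8$, so the intervals $I+j\theta$, $0\le j<16$, cover $\R/\Z$ and $|x(I)|\asymp1$. Suppose $l_n<1/8$. Let $I^\pm$ be the neighbors of $I$ and let $Q$ be the rest of the circle. One of $\theta$ and $2\theta$ is at distance at least $2l_n$ from $\Z$, so $Q$ contains $I-\theta$ or $I-2\theta$. Thus $|x(Q)|\ge|x(I)|/4$. Theorem~\ref{thm:ext} bounds the cross-ratio of the four arcs, which means that
\[
\min\{|x(I)|,|x(Q)|\}\lesssim|x(I^\pm)|.
\]
This proves the first claim. Since $2l_{n+2}<l_n$, it also follows that $\mu_{n+2}/\mu_n$ is definitely less than one.

It remains to show that $r_n\gtrsim r_{n-1}$. Here and below the two parities of $n$ are mirror images of each other, so let $\eps_n<0$. Put $a=x(\eps_n)$, and let $R$ be the smaller of the lengths of $x(J_n)$ and $x(E_n)$. Then $|a|\asymp r_n$ and $R\asymp r_{n-1}$, and we may assume $|a|\le R/4$. By \eqref{eq:Gm} and \eqref{eq:angle}, $G_n$ maps the slit disk $D(a,R)\setminus(a-R,a]$ into the sector $\{|\arg z|<\tau\pi\}$, where $\tau=1-\delta/(2\pi)$. The points $0$ and $b=a+R/2$ are at hyperbolic distance $\frac12\log(R/|a|)+O(1)$ in the slit disk. Their images satisfy $0<G_n(0)\asymp|a|$ and $G_n(b)>b\ge R/4$. The Schwarz lemma gives
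\[
\frac1{2\tau}\log\frac R{|a|}\le\frac12\log\frac R{|a|}+O(1).
\]
As $\tau<1$ is universal, $R/|a|$ is bounded.
\end{proof}

It follows that any two intervals of level $n$ at combinatorial distance $O(l_n)$ have comparable lengths.

\begin{lemma}\label{lem:foot}
If $0\le k<q_{n+1}$ and $0<y\le r_n$, then
\[
s_k(y)\asymp1\qquad\text{and}\qquad\im h_k(iy)\asymp|h_k(iy)-h_k(0)|\lesssim\mu_n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:best}, $h_k$ is real on $(-l_n,l_n)$. The segment $[-ir_n,ir_n]$ has bounded hyperbolic diameter in the corresponding slit plane, so $h_k$ has bounded distortion on it. Hence $|h_k(iy)-h_k(0)|$ and $2\im h_k(iy)=|h_k(iy)-h_k(-iy)|$ are both comparable to $h_k'(0)y$. The quarter theorem gives $h_k'(0)r_n\lesssim\mu_n$.
\end{proof}

\section{Pullbacks of the vertical segment}\label{sec:length}

This section proves the following estimate.

\begin{theorem}\label{thm:length}
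For $n\ge-1$ and $k\ge q_n$, the curve $h_k([ir_n,i])$ has bounded hyperbolic length.
\end{theorem}

\subsection{Returning to the cone}

\begin{lemma}\label{lem:key}
There are universal constants $\eta>0$ and $\lambda<1$ with the following property. Suppose that $r_n\le y\le1$ and that $|h_k(iy)-h_k(0)|\le\eta$ for $0\le k\le q_n$. Then
\[
s_{q_{n+1}}(y)\le\lambda\,s_{q_{n-1}}(y).
\]
\end{lemma}

\begin{proof}
It suffices to find $k\in[q_n,q_{n+1}]$ such that an integer translate of $h_k(iy)$ lies in a cone at $0$. Indeed, that point is a bounded distance from $\Bub$ by Corollary~\ref{cor:cone}. The branch of order one that takes $h_{k-1}(iy)$ to it omits $\Bub$, so its hyperbolic derivative at $h_{k-1}(iy)$ is definitely less than one.

We take $\eta$ small. The hypothesis for $k=0$ gives $r_n\le\eta$, so $n$ is large and $\mu_n$ is small by Proposition~\ref{prop:real}. By symmetry let $\eps_n=-l_n$. Put $w=G_n(iy)$ and $v=x(\theta)$. Then $|w|\le2\eta$.

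\smallskip
\noindent\emph{Step 1: either $w$ lies in a cone at $0$, or $\re w\ge x(l_n+l_{n+1})$.}

The branch $h=h_{q_n-1}+p_n$ is real on $(-l_n-l_{n-1},l_{n-1})$ by \eqref{eq:best}. By the real bounds, it is therefore univalent on a neighborhood of $x([-l_n,l_{n+1}])$ of radius $\asymp r_n$, which we may take not to contain $iy$. It maps this interval onto $[v,v']$, where $v'=x(\theta+l_n+l_{n+1})$. By univalence and the Koebe theorem, $u=h(iy)$ satisfies
\begin{equation}\label{eq:u}
\dist(u,[v,v'])\gtrsim v'-v .
\end{equation}
Also $|u-v|\le\eta+\mu_n$ is small. We have $w=g(u)$, where the branch $g$ maps $[v,v+1]$ onto $[0,1]$ and $[v-1,v]$ into $\Bub$.

If $\arg(u-v)$ is definite, then $u$ sees $[v-1,v]$, and $w$ lies in a cone by \eqref{eq:angle}. If $\arg(u-v)$ is small enough, then \eqref{eq:u} forces $\arg(u-v')\le\pi/6$, so $u$ lies in the half-disk over $[v',v+1]$. By \eqref{eq:lowner}, $w$ then lies in the half-disk over $[x(l_n+l_{n+1}),1]$. This completes Step~1.

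\smallskip
We may now assume that $\im w\le\re w$ and that $\xi:=\re w$ equals $x(t)$ with $t\ge l_n+l_{n+1}$. Choose $m\le n$, of the same parity as $n$, with
\[
l_m+l_{m+1}\le t<l_{m-1}+l_{m-2}.
\]
Since $r_m\le\xi\le2\eta$, the level $m$ is also large. Note that $E_{m-1}=(l_{m-1},l_{m-1}+l_{m-2})$.

\smallskip
\noindent\emph{Step 2: $w$ sees $x(E_{m-1})$.}

We have $|w|\lesssim r_m\asymp|x(E_{m-1})|$, so this is clear if $t\ge l_{m-1}$. If $t<l_{m-1}$, it is enough to prove
\begin{equation}\label{eq:exclude}
\im w\gtrsim\rho:=x(l_{m-1})-\xi .
\end{equation}
To do so we go back by $q_m$ steps. Let $w'$ be the image of $iy$ under the integer translate of $h_{q_n-q_m}$ that sends $0$ to $x(l_n-l_m)$. Since $l_n-l_m\in J_m$, we have $w=G_m(w')$.

We claim that $\arg w'\ge\delta/2$. If $m=n$, then $w'=iy$. If $m<n$, then $l_n-l_m<0$, so $w'=G_0(u')$, where $u'$ is a translate of $h_{q_n-q_m-1}(iy)$ with $|u'-v|\le\eta+\mu_m\le1$. The map $G_0$ sends $(v-1,v)$ to the negative axis and $(v,v+1)$ into $\Bub$. So the claim follows from \eqref{eq:angle}.

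On the other hand, $\xi=G_m(\xi')$ for the \emph{positive} number $\xi'=x(t-l_m)$, and $\xi'\ge r_{m+1}\gtrsim\rho$. Hence a disk about $\xi'$ of radius $\asymp\rho$ misses $w'$ and meets $\R$ inside $x((0,l_{m-1}))$, and $G_m$ is univalent on it.

Next, $l_m+l_{m+1}\le t<l_{m-1}$ forces $l_{m-1}>2l_m$. So $\xi'$ lies in an interval of level $m$ contained in $x([0,l_{m-1}-l_m])$. The map $G_m$ is real on the interior of the union of this interval and its two neighbors, and it sends the interval onto its right neighbor. By the real bounds and the Koebe theorem, $G_m'(\xi')\asymp1$. The quarter theorem now gives $|w-\xi|\gtrsim\rho$, which is \eqref{eq:exclude}.

\smallskip
By Step~2 and \eqref{eq:Gm}, $G_{m-1}(w)$ lies in a cone at $0$. Since $l_n\in J_{m-1}$, this point is a translate of $h_k(iy)$ for $k=q_n+q_{m-1}\le q_{n+1}$.
\end{proof}

\subsection{Uniform length and angle}

\begin{proof}[Proof of Theorem \ref{thm:length}]
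Let $A$ be a universal upper bound for $\log(r_n/r_{n+2})$, and put $L=A/(1-\lambda)$. Fix a level $N$, to be chosen below. For $n=N,N+2,\dots$, let
\[
L_n=\int_{r_n}^{r_N}s_{q_n}(y)\,\frac{dy}y
\]
be the length of $h_{q_n}([ir_n,ir_N])$. We prove by induction that $L_n\le L$. We have $L_N=0$. Suppose that the bound holds up to $n$.

Let $y\le r_N$ and $k\le q_{n+1}$. We claim that $|h_k(iy)-h_k(0)|\le C\mu_N$, with $C$ independent of $N$. If $k<q_N$, this is Lemma~\ref{lem:foot}. Otherwise $q_m\le k<q_{m+2}$ for some $m\in\{N,N+2,\dots,n\}$. Then $h_k(iy)$ is within hyperbolic distance $L_m+A\le L+A$ of $h_k((0,ir_{m+1}])$, and Lemma~\ref{lem:foot} at level $m+1$ gives the claim.

Choose a universal $N$ with $C\mu_N\le\eta$. Then Lemma~\ref{lem:key} at level $n+1$ gives $s_{q_{n+2}}\le\lambda s_{q_n}$ on $[r_n,r_N]$. Hence
\[
L_{n+2}\le\lambda L_n+A\le L .
\]
The theorem follows, because $s_k\le1$ is non-increasing in $k$, and the segments $[ir_N,i]$ and $[ir_{n+1},ir_n]$ have bounded length.
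\end{proof}

\begin{corollary}\label{cor:angle}
Part (2b) of Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
For $k=0$ this is Corollary~\ref{cor:cone}. Let $q_n\le k<q_{n+1}$. The lift $h_k(\hat\Bub\setminus\{0\})$ of $\hat B^k\setminus\{c_{-k}\}$ lies within a bounded distance of $h_k((0,i])$, hence of $h_k((0,ir_n])$. By Lemma~\ref{lem:foot}, this last curve lies in a cone at $h_k(0)$.
\end{proof}

\section{Pseudo-bubble bounds}\label{sec:bounds}

The Euclidean scale of level $n$ at the critical point is
\[
d_n=|\Pi(ir_n)-c_0|.
\]
By Proposition~\ref{prop:real}, $d_{n+1}\asymp d_n$.

\subsection{Koebe space at the critical point}

\begin{lemma}\label{lem:rays}
The rays $\Pi(\Gamma(\pm l_n))$, $n\geq0$, are at distance $\gtrsim d_n$ from $c_0$.
\end{lemma}

\begin{proof}
Let $c=c_{\pm q_n}$. By Lemma~\ref{lem:exposed}, the maps $\phi/\phi(c)-1$ and $\phi/\phi(c_0)-1$ satisfy the hypotheses of Lemma~\ref{lem:sector}. Put $s=|\phi(c)-\phi(c_0)|$. If $s\ge1/10$, then $|c-c_0|\gtrsim1$. Otherwise both maps send $\zeta=\phi^{-1}((1+2s)\phi(c_0))$ into $S$. So $\zeta$ is a bounded hyperbolic distance from a point $\Pi(iy)$, $y\le1$, and also from the ray landing at $c$. Thus $y\gtrsim\dist(x(\pm l_n),\Z)\gtrsim r_n$. By quasisymmetry and \eqref{eq:carrot}, $|c-c_0|\asymp|\zeta-c_0|\gtrsim d_n$.

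A point $z$ of the ray with height at most one satisfies $|z-c|\lesssim\dist(z,Z)\le|z-c_0|$ by \eqref{eq:carrot}, so $|z-c_0|\gtrsim|c-c_0|$. Higher points are a definite distance from $Z$.
\end{proof}

\begin{proposition}\label{prop:space}
For $n\ge0$ and $1\le j\le q_{n+1}$, we have $|c_j-c_0|\gtrsim d_n$.
\end{proposition}

The idea is that a short cut from $c_0$ to a far part of the boundary would have to cross its own pullback.

\begin{proof}
Let $P=\{j\theta:0<|j|\le q_{n+1}\}+\Z$. For each component $I$ of $\R\setminus P$, let $\Delta_I$ be the part of the open disk with diameter $x(I)$ that lies in $\overline\UH$. The domain
\[
Y=Z\cup\bigcup_I\Pi(\Delta_I)
\]
is simply connected. It contains $c_0$ and none of $c_1,\dots,c_{q_{n+1}}$. Suppose that $\rho=\dist(c_0,\partial Y)$ is much smaller than $d_n$. We derive a contradiction.

\smallskip
\noindent\emph{The path.} For $m=n,n+1$, let $T_m$ be the branch of $f^{-q_m}$ on $Y$ that fixes $0$. It is univalent and omits $c_0$, and $|T_m(c_0)-c_0|\gtrsim d_n$ by Lemma~\ref{lem:rays}.

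We use Beurling's estimate \cite[\S3.8]{Law}: Brownian motion started at a point $z$ of a simply connected domain $U$ leaves $D(z,M\dist(z,\partial U))$ before it leaves $U$ with probability $O(M^{-1/2})$. Apply this to $Y$ and, by conformal invariance, to the images of $Y$ under the two maps $1/(T_m-c_0)$, which omit $0$. For a large universal $M$, the three events have total probability less than one. So there is a path in $Y$ from $c_0$ to a point of $\partial Y\cap\Omega$ along which
\begin{equation}\label{eq:path}
|z-c_0|\lesssim\rho\qquad\text{and}\qquad|T_m(z)-c_0|\gtrsim d_n\quad(m=n,n+1).
\end{equation}

Identify the universal cover of $\C\setminus\{0\}$ with a plane, so that the upper half is our $\overline\UH$ and the internal rays of $Z$ lift to the rays $R(s)=x(s)-i[0,\infty)$. Lift the path to a path $\sigma$ starting at $0$. It ends at a point $\zeta\in\UH$ on the semicircle over some $x(I)$. Let $t\equiv j\theta$, $0<|j|\le q_{n+1}$, be the endpoint of $I$ for which $x(t)$ is closer to $\zeta$. The horizontal segment $\beta$ from $\zeta$ to $\Gamma(t)$ has hyperbolic length at most one, so $|\Pi-c_0|\lesssim\rho$ on $\beta$. By Lemma~\ref{lem:rays}, $|j|\ne q_n,q_{n+1}$. Hence $|t|>l_n$ by \eqref{eq:best}. By symmetry let $t>0$.

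Choose $m\in\{n,n+1\}$ so that $\eps=\eps_m$ has the sign of $j$. Lift $T_m$ so that it moves $R(s)$ to $R(s-\eps)$, and let $\sigma'$ be the image of $\sigma$. By \eqref{eq:lowner}, each $\Delta_{I'}$ is mapped into the half-disk over $x(I'-\eps)$. Therefore
\begin{equation}\label{eq:avoid}
\sigma\cap\Gamma(s)=\emptyset\quad\text{and}\quad\sigma'\cap\Gamma(s-\eps)=\emptyset\qquad\text{for all }s\in P .
\end{equation}

\smallskip
\noindent\emph{The crossing.} Call the two paths $\sigma_a$ and $\sigma_b$, where they start at $x(a)$ and $x(b)$ and $a<b$. Let $R(s)$ be the rightmost internal ray that $\sigma_b$ meets. Then $\sigma_a$ misses $R(s)$, because the rays it meets are those met by $\sigma_b$, shifted to the left. The union of $\Gamma(b)$, $\sigma_b$ and the part of $R(s)$ below a point of $\sigma_b$ joins the top of the plane to the bottom. Consequently:
\begin{itemize}
\item[$(*)$] if $a'>b$ and a segment $\beta_a\subset\UH$ joins the end of $\sigma_a$ to $\Gamma(a')$, then $\Gamma(a)\cup\sigma_a\cup\beta_a\cup\Gamma(a')$ meets $\Gamma(b)\cup\sigma_b$.
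\end{itemize}

Suppose $j<0$. Then $(a,b)=(0,-\eps)$, and we take $a'=t$ and $\beta_a=\beta$. The points $\pm\eps$ and $t+\eps$ belong to $P$. By \eqref{eq:avoid}, $\sigma\cup\beta$ misses $\Gamma(-\eps)$, and $\sigma'$ misses $\Gamma(0)\cup\Gamma(t)$. By \eqref{eq:path}, $\sigma'$ misses $\sigma\cup\beta$. This contradicts $(*)$.

Suppose $j>0$. Then $(a,b)=(-\eps,0)$. We take $a'=t-\eps$, and for $\beta_a$ the horizontal segment from the end $\zeta'$ of $\sigma'$ to $\Gamma(t-\eps)$. This segment has bounded hyperbolic length, for the following reason. Since $|I|\le2l_n$, the point $\zeta$ sees both intervals of level $n$ adjacent to $x(t)$. Let $h$ be the branch on $\Delta_I$ that takes $\zeta$ to $\zeta'$. By \eqref{eq:best}, it is real on the interval on the side of $I$. On the other interval it is either real or, by Lemma~\ref{lem:beyond} and Corollary~\ref{cor:angle}, has values in a cone at $x(t-\eps)$. So $\zeta'$ lies in a cone at $x(t-\eps)$ by \eqref{eq:angle}.

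It follows from \eqref{eq:path} that $\sigma$ misses $\sigma'\cup\beta_a$. The points $\pm\eps$ and $t-\eps$ belong to $P$. By \eqref{eq:avoid}, $\sigma'\cup\beta_a$ misses $\Gamma(0)$, and $\sigma$ misses $\Gamma(-\eps)\cup\Gamma(t-\eps)$. This again contradicts $(*)$.
\end{proof}

\subsection{Size, scale and shape}

Fix a pseudo-bubble $\hat B\ne\hat B^0$. Let $H$ be the inverse branch of an iterate of $f$ that is defined near $\hat B^0$ and maps it onto $\hat B$. For $\hat B=\hat B^k$ we write $H=H_k$. In general there is $k\ge1$ such that either $H=H_k$, or $H$ is $\iota\circ H_k$ followed by a further inverse branch, possibly the identity. Define $n$ by $q_n\le k<q_{n+1}$. For $z\in\hat B^0$ put
\[
\rho(z)=\max\{|z-c_0|,d_n\},\qquad X_z=\{z'\in\hat B^0:|\Phi(z')|\ge|\Phi(z)|\}.
\]

\begin{lemma}\label{lem:distortion}
There is a definite $\kappa>0$ such that the following holds for all $z\in\hat B^0$.
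\begin{enumerate}
\item The germ of $H$ at $z$ extends univalently to $D(z,\kappa\rho(z))$. If $B$ is not primary, the extension has values in $\Omega$.
\item $\diam H(X_z)\lesssim|H'(z)|\rho(z)$. If $|z-c_0|\gtrsim d_n$, then $H(X_z)$ also has bounded hyperbolic diameter.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{prop:space}, $H_k$ extends univalently to a disk about $c_0$ of radius $\asymp d_n$, and it omits $c_0$ there. The quarter theorem and \eqref{eq:B0} give
\[
|H_k'(c_0)|\,d_n\lesssim|c_{-k}-c_0|\asymp\dist(\iota(c_{-k}),Z).
\]
So $\iota\circ H_k$ maps a smaller disk $D$, still of radius $\asymp d_n$, into $\Omega$. There it can be followed by any inverse branch. Since $\hat B^0$ is a uniform quasidisk, all its points within a small definite multiple of $d_n$ from $c_0$ are joined to $c_0$ in $\hat B^0\cap\frac12D$. Near those points the extension agrees with $H$. At all other points, $\dist(z,Z)\asymp\rho(z)$ by \eqref{eq:B0}.

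(2) Suppose $|z-c_0|\gtrsim d_n$. By Corollary~\ref{cor:cone}, \eqref{eq:carrot} and the real bounds, there is $m\in[-1,n-1]$ such that the lift $\tilde z\in\hat\Bub$ is a bounded distance from $ir_m$, and the lift $\tilde X_z$ lies within a bounded distance of $[ir_m,i]$. Let $h$ be the branch that lifts $H$. It factors through $h_{k-1}$, so $h=\tilde h\circ h_{q_m}$ for some branch $\tilde h$.

The set $h_{q_m}(\tilde X_z)$ has bounded diameter by Theorem~\ref{thm:length}, so $\|\tilde h'\|$ varies by a bounded factor on a hyperbolic ball containing it. Also $\|h_{q_m}'(\tilde z)\|\asymp1$ by Lemma~\ref{lem:foot}. Hence $h(\tilde X_z)$ has hyperbolic diameter $\lesssim\|h'(\tilde z)\|\le1$, and
\[
\diam H(X_z)\lesssim\|h'(\tilde z)\|\dist(H(z),Z)\asymp|H'(z)|\dist(z,Z)\asymp|H'(z)|\rho(z).
\]
Finally, choose $z_0\in\hat B^0$ with $|z_0-c_0|\asymp d_n$, so close to $c_0$ that $z_0$ and $\hat B^0\setminus X_{z_0}$ lie in the part of $\frac12D$ described in (1). For $z\notin X_{z_0}$, apply the estimate above to $z_0$ and the Koebe theorem to $\frac12D$.
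\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2b) is Corollary~\ref{cor:angle}. We keep the disk $D$ and the point $z_0$ from the last proof.

\smallskip
\noindent\emph{Part (3).} The pseudo-bubble is covered by $H(X_{z_0})$ and $H(\frac12D)$, which both contain $H(z_0)$. The first set has bounded hyperbolic diameter by Lemma~\ref{lem:distortion}. So does the second, by the Schwarz lemma, since $H(D)\subset\Omega$.

\smallskip
\noindent\emph{Part (1).} We have seen that $\hat B^0$ is a uniform quasidisk. For $\hat B\neq\hat B^0$ we verify Ahlfors' criterion \cite{Ahl}: any two points of $\partial\hat B$ bound an arc whose diameter is at most a bounded multiple of their distance. Take $z,z'\in\partial\hat B^0$ with $|\Phi(z)|\le|\Phi(z')|$, and fix a small definite $\kappa'$.

If $|z-z'|<\kappa'\rho(z)$, then an arc of $\partial\hat B^0$ of diameter $\lesssim|z-z'|$ joins the two points inside $D(z,\kappa\rho(z)/2)$, where $H$ has bounded distortion. Otherwise $H(z')$ is not in the image of $D(z,\kappa'\rho(z))$, since an iterate of $f$ inverts both $H$ and its extension. Then
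\[
|H(z)-H(z')|\gtrsim|H'(z)|\rho(z)\gtrsim\diam H(X_z).
\]
The set $X_z\cap\partial\hat B^0$ is connected and contains $z$ and $z'$, so it supplies the arc.

\smallskip
\noindent\emph{Part (2a).} Put $e=|H_k'(c_0)|d_n$. Lemma~\ref{lem:distortion} with $z=c_0$ gives $\diam\hat B^k\lesssim e$. The connected set $B^0$ has points at every small distance from $c_0$, so $\diam B^k\gtrsim e$ by the Koebe theorem. Since $c_{q_n}\notin D$, we have $c_{q_n-k}\notin H_k(D)$, and so $|c_{-k}-c_{q_n-k}|\gtrsim e$.

For the reverse inequality, choose $b=iy$ with $y\asymp r_n$, $y\le r_n$ and $\Pi([0,b])\subset\frac12D$. For $j=k$ and $j=k-q_n$, the branch $H_j$ is univalent on $D$. By the Koebe theorem and Lemma~\ref{lem:foot}, the point $b_j=\Pi(h_j(b))$ satisfies
\[
|b_j-c_{-j}|\asymp|H_j'(c_0)|\,d_n\asymp\dist(b_j,Z).
\]
It therefore suffices to show that $b_k$ and $b_{k-q_n}$ are a bounded hyperbolic distance apart. By \eqref{eq:best}, $h_k=h_{k-q_n}\circ G_n$ up to an integer, so we only need to bound the distance from $b$ to $G_n(b)$.

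The point $b$ sees $x([0,\eps_n])$, so $|G_n(b)|\lesssim r_n$ by \eqref{eq:lowner}. It also sees $x(E_n)$, so $G_n(b)$ lies in a cone at $0$. By Lemma~\ref{lem:foot}, $G_n(b)$ lies in a cone at $x(-\eps_n)$ as well. Hence $\im G_n(b)\asymp r_n$, and $G_n(b)$ is a bounded distance from $b$.
\end{proof}

\end{document}
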